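# A short proof of outlier-robust recovery of low-rank positive semidefinite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Sun and Chi proved that minimizing the $\ell_1$ residual over the positive semidefinite cone recovers a rank-$r$ matrix from $O(nr^2)$ Gaussian rank-one measurements, even when a fraction of order $1/r$ of them are outliers. We give a short, self-contained proof. Weighting the measurements by cosines estimates the trace and the extreme eigenvalue of the error, and these two numbers control its nuclear norm. The only probabilistic tools are a scalar Chernoff bound and a finite union bound.

## 1. Introduction

Let $a_1,\dots,a_m$ be independent $N(0,I_n)$ vectors, and put $\mathcal A(X)=(a_i^TXa_i)_{i=1}^m$. We observe
$$z=\mathcal A(X_0)+\beta+w,$$
where $X_0\succeq0$ is an unknown $n\times n$ matrix, $\beta$ is a vector of outliers and $w$ is noise. The Robust-PhaseLift estimator is
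$$\hat X\in\operatorname*{argmin}_{X\succeq0}\|z-\mathcal A(X)\|_1 .$$

All matrices are real and symmetric. We write $\|H\|$, $\|H\|_F$ and $\|H\|_*$ for the operator, Frobenius and nuclear norms, $|v|$ for the Euclidean norm, and $\langle M,H\rangle=\operatorname{tr}(MH)$. Recall that $\|H\|_F\le\|H\|_*$ and $|\langle M,H\rangle|\le\|M\|\,\|H\|_*$.

**Theorem A** (Li, Sun and Chi [1, Theorem 1]). *There are absolute constants $c_1,c_2,\gamma>0$ and $0<s_0<1$ with the following property. Fix $X_0\succeq0$ of rank $r$, and suppose $\|w\|_1\le\epsilon$. Let $\beta$ have a uniformly random support of size $sm$ and Rademacher signs. If $m\ge c_1nr^2$ and $s\le s_0/r$, then with probability exceeding $1-e^{-\gamma m/r^2}$,*
$$\|\hat X-X_0\|_F\le c_2\,r\epsilon/m .$$

As in the proof in [1], the support and signs are drawn independently of the $a_i$.

### Previous work

The rank-one case is due to Candès and Li [2] without outliers and to Hand [3] with outliers. Huang, Li and Xu [4] later studied an explicit outlier threshold in rank one.

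The proof in [1] follows [2, 3]. It splits the error along the tangent space at $X_0$ and imports two restricted isometry theorems [5, 6]. It then constructs a truncated dual certificate and estimates it on the tangent space and on its complement.

Without outliers, $m\gtrsim nr$ measurements suffice. Kabanava, Kueng, Rauhut and Terstiege [7] proved this using a rank null space property and Mendelson's small-ball method. Huang and Li [8] extended that approach to heavy tails.

The strongest result I know for the setting of Theorem A is due to Sun and Xu [9, Theorem 1.3]. It gives uniform recovery from $m\gtrsim(1-2s)^{-2}nr$ measurements for any fixed outlier vector with $s<1/2$. Their approach is also the most direct I know. They work on the class of matrices with at most $r$ eigenvalues of a given sign. Their tools are lower bounds for $\mathbb E|a^THa|$ [9, Lemmas 1.1 and 3.3] and a tail bound [9, Lemma 3.1] for the nonlinear empirical process
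$$\sup_{H\in T}\Big|\frac1m\sum_{i=1}^m|a_i^THa_i|-\mathbb E|a^THa|\Big|$$
over infinite sets $T$ of matrices.

### What is new

The contribution is a proof of Theorem A that needs no tangent space, restricted isometry theorem, small-ball estimate or lower bound on $\mathbb E|a^THa|$. It also needs no empirical process theory: there is no symmetrization, contraction, chaining or concentration inequality for suprema. It gives the following stronger statement.

**Theorem 1.** *Let $1\le r\le n$, $\delta=1/(100r)$ and $m\ge2000\,n/\delta^2$. Fix $S\subseteq\{1,\dots,m\}$ with $|S|\le\delta m$. With probability exceeding $1-e^{-\delta^2m/300}$, the following holds simultaneously for all $X_0\succeq0$ of rank at most $r$, all $\beta$ supported in $S$, and all $w$. Every $X\succeq0$ with*
$$\|z-\mathcal A(X)\|_1\le\|z-\mathcal A(X_0)\|_1\tag{1}$$
*satisfies*
$$\|X-X_0\|_*\le48\,r\,\|w\|_1/m .$$

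**Theorem 1 implies Theorem A.** Condition on $S=\operatorname{supp}\beta$. On the event of Theorem 1, the set of $X\succeq0$ satisfying (1) is nonempty and compact, so a minimizer $\hat X$ exists. Every minimizer satisfies (1). Since $\|\cdot\|_F\le\|\cdot\|_*$, Theorem A follows with
$$c_1=2\cdot10^7,\qquad s_0=1/100,\qquad c_2=48,\qquad\gamma=1/(3\cdot10^6).$$
The constants are not optimized.

Unlike Theorem A, Theorem 1 is uniform in $X_0$, bounds the nuclear norm, and lets the signs of the outliers depend on the $a_i$. Section 4 shows that if the signs are random, as in Theorem A, the same proof tolerates any fixed outlier fraction below $1$. The proof keeps the sample size $nr^2$ of Theorem A and does not reach the sample size $nr$ of [9].

### The idea and its sources

Matrices $\sum_i f(a_i^Tv)\,a_ia_i^T$ with bounded $f$ appear as dual certificates in [2]. There $v$ points along the *signal*, and a separate injectivity estimate on the tangent space is needed. We instead take $v$ near an extreme eigenvector of the *error*. A constant-accuracy approximation is enough, so $v$ can come from a fixed finite set. This choice makes the injectivity estimate unnecessary.

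The observation that the error has at most $r$ negative eigenvalues is used in [9] and [10, Appendix D]. Inequality (5) below is the usual first step in analysing $\ell_1$ decoding, as in [1, 3]. The two lemmas of Section 2 are standard (see [11]), and we prove them for completeness.

## 2. Two standard lemmas

**Lemma 1.** *There is a set $N$ of at most $9^n$ unit vectors in $\mathbb R^n$ such that $\|M\|\le2\max_{v\in N}|v^TMv|$ for every symmetric $M$.*

*Proof.* Let $N$ be a maximal set of unit vectors with pairwise distances greater than $1/4$. The balls of radius $1/8$ around its points are disjoint and lie in a ball of radius $9/8$, so $|N|\le9^n$.

Choose a unit vector $x$ with $|x^TMx|=\|M\|$. By maximality, some $v\in N$ has $|x-v|\le1/4$. Then
$$|x^TMx-v^TMv|=|(x-v)^TM(x+v)|\le\|M\|/2.\qquad\square$$

**Lemma 2.** *Let $(a_i,y_i)$, $1\le i\le m$, be independent pairs with $a_i\sim N(0,I_n)$ and $|y_i|\le1$. The weight $y_i$ may depend on $a_i$. Put $Y=\frac1m\sum_iy_ia_ia_i^T$. Then for $0<\delta\le1$,*
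$$\mathbb P\big(\|Y-\mathbb EY\|>\delta\big)\le2\cdot9^n\,e^{-\delta^2m/144}.$$

*Proof.* Fix $u\in N$ and put $\xi_i=y_i(a_i^Tu)^2$. Then $|\xi_i|\le g^2$, where $g=a_i^Tu$ is standard normal. We have $e^x\le1+x+\frac12x^2e^{|x|}$ and $\mathbb E[g^4e^{g^2/4}]=12\sqrt2<18$. Hence for $|t|\le1/4$,
$$\mathbb Ee^{t\xi_i}\le1+t\,\mathbb E\xi_i+9t^2\le e^{t\mathbb E\xi_i+9t^2}.$$
Since $u^T(Y-\mathbb EY)u=\frac1m\sum_i(\xi_i-\mathbb E\xi_i)$, Markov's inequality with $t=\pm\delta/36$ gives
$$\mathbb P\big(|u^T(Y-\mathbb EY)u|>\delta/2\big)\le2e^{m(9t^2-|t|\delta/2)}=2e^{-\delta^2m/144}.$$
Take a union bound over $u\in N$ and apply Lemma 1. $\square$

## 3. Proof of Theorem 1

**Step 1: cosine weights.** For $a\sim N(0,I_n)$ we have $\mathbb E\cos(a^Tv)=e^{-|v|^2/2}$. Differentiating twice in $v$ gives
$$M_v:=\mathbb E\big[\cos(a^Tv)\,aa^T\big]=e^{-|v|^2/2}\,(I-vv^T).\tag{2}$$
For $v\in N\cup\{0\}$, define
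$$Y_v=\frac1m\sum_{i\notin S}\cos(a_i^Tv)\,a_ia_i^T,\qquad B=\frac1m\sum_{i\in S}a_ia_i^T .$$
By Lemma 2, all of these matrices are within $\delta$ of their means in operator norm, except with probability at most
$$(9^n+2)\cdot2\cdot9^n\,e^{-\delta^2m/144}\le e^{6n-\delta^2m/144}<e^{-\delta^2m/300}.\tag{3}$$
Put $s=|S|/m\le\delta$. Then $\mathbb EY_v=(1-s)M_v$, $\mathbb EB=sI$ and $\|M_v\|\le1$. So outside the exceptional event,
$$\|B\|\le2\delta\qquad\text{and}\qquad\|Y_v-M_v\|\le2\delta\quad\text{for all }v\in N\cup\{0\}.\tag{4}$$
Assume (4) from now on. The rest of the proof is deterministic.

**Step 2: the error is nearly orthogonal to every $M_v$.** Let $X\succeq0$ satisfy (1), and put $H=X-X_0$ and $h=\mathcal A(H)$. Condition (1) reads $\|\beta+w-h\|_1\le\|\beta+w\|_1$, so $\|\beta-h\|_1\le\|\beta\|_1+2\|w\|_1$. We have $\beta_i=0$ off $S$, and $|\beta_i-h_i|\ge|\beta_i|-|h_i|$ on $S$. Therefore
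$$\sum_{i\notin S}|h_i|\le\sum_{i\in S}|h_i|+2\|w\|_1 .\tag{5}$$
Let $H=\sum_j\lambda_ju_ju_j^T$ be a spectral decomposition. Then $|h_i|\le\sum_j|\lambda_j|(a_i^Tu_j)^2$, so
$$\frac1m\sum_{i\in S}|h_i|\le\sum_j|\lambda_j|\,u_j^TBu_j\le2\delta\|H\|_* .$$
Also $|\langle Y_v,H\rangle|\le\frac1m\sum_{i\notin S}|h_i|$, because $|\cos|\le1$. Combining these bounds with (4) and (5), we obtain for all $v\in N\cup\{0\}$
$$|\langle M_v,H\rangle|\le|\langle Y_v,H\rangle|+2\delta\|H\|_*\le4\delta\|H\|_*+\frac{2\|w\|_1}{m}=:\eta .\tag{6}$$

**Step 3: the trace and operator norm control the error.** By (2), inequality (6) says that
$$|\operatorname{tr}H|\le\eta\qquad\text{and}\qquad|\operatorname{tr}H-v^THv|\le\sqrt e\,\eta\quad(v\in N).$$
Lemma 1 therefore gives $\|H\|\le2(1+\sqrt e)\,\eta\le5.5\,\eta$.

On $\ker X_0$, which has codimension at most $r$, we have $x^THx=x^TXx\ge0$. So $H$ has at most $r$ negative eigenvalues, and
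$$\|H\|_*=\operatorname{tr}H+2\sum_{\lambda_j<0}|\lambda_j|\le\operatorname{tr}H+2r\|H\|\le12\,r\eta .\tag{7}$$
Since $48r\delta\le\frac12$, substituting the value of $\eta$ yields
$$\|H\|_*\le\tfrac12\|H\|_*+24\,r\|w\|_1/m .$$
Thus $\|H\|_*\le48\,r\|w\|_1/m$. This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 4. Two by-products

This section is not needed for Theorem A.

### Random signs allow almost all measurements to be outliers

Section 3 did not use the random signs assumed in Theorem A. If we use them, the condition $s\le s_0/r$ can be replaced by, for example, $s\le0.99$. The range $s\ge1/2$ is not covered by [1] or [9]. The phenomenon is analogous to dense error correction for sparse vectors [12].

**Theorem 2.** *Let $1\le r\le n$, $0<p\le1$, $\delta=p/(100r)$ and $m\ge2000\,n/\delta^2$. Fix $S$ with $|S|\le(1-p)m$. Let $(\sigma_i)_{i\in S}$ be independent Rademacher signs, independent of the $a_i$. With probability exceeding $1-e^{-\delta^2m/300}$, the following holds for all $X_0\succeq0$ of rank at most $r$, all $w$, and all $\beta$ supported in $S$ with $\sigma_i\beta_i\ge0$ on $S$. Every $X\succeq0$ satisfying (1) obeys*
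$$\|X-X_0\|_*\le\frac{48\,r\,\|w\|_1}{pm}.$$

*Proof.* In Step 1, replace $B$ by $B'=\frac1m\sum_{i\in S}\sigma_ia_ia_i^T$, which has mean zero. Except with the probability in (3), we have $\|B'\|\le\delta$ and $\|Y_v-(1-s)M_v\|\le\delta$ for all $v\in N\cup\{0\}$. Here $s=|S|/m$, so $1-s\ge p$.

In Step 2, use $|\beta_i-h_i|\ge|\beta_i|-\sigma_ih_i$ for $i\in S$. In place of (5), this gives
$$\frac1m\sum_{i\notin S}|h_i|\le\langle B',H\rangle+\frac{2\|w\|_1}m\le\delta\|H\|_*+\frac{2\|w\|_1}m .$$
Hence $|\langle M_v,H\rangle|\le\eta$, now with $\eta=\big(2\delta\|H\|_*+2\|w\|_1/m\big)/p$. The derivation of (7) is unchanged, so
$$\|H\|_*\le12r\eta\le\tfrac12\|H\|_*+\frac{24\,r\|w\|_1}{pm}.\qquad\square$$

### Phase retrieval

For $r=1$, Theorem 1 needs $m\gtrsim n$ and fails with probability less than $e^{-\gamma m}$. There are at most $(e/s)^{sm}$ sets $S$ of size at most $sm$. Choose an absolute constant $0<s\le1/100$ with $s\log(e/s)\le\gamma/2$. By a union bound, with probability at least $1-e^{-\gamma m/2}$ the conclusion holds for all these supports at once, including supports chosen after seeing the $a_i$.

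Thus Sections 2 and 3 also prove that PhaseLift tolerates a constant fraction of arbitrary errors [3]. Taking $S=\emptyset$ gives the real Gaussian case of the uniform stability theorem of [2].

## References

1. Y. Li, Y. Sun and Y. Chi, *Low-rank positive semidefinite matrix recovery from corrupted rank-one measurements*, IEEE Trans. Signal Process. 65 (2017), 397–408. arXiv:1602.02737.
2. E. J. Candès and X. Li, *Solving quadratic equations via PhaseLift when there are about as many equations as unknowns*, Found. Comput. Math. 14 (2014). arXiv:1208.6247.
3. P. Hand, *PhaseLift is robust to a constant fraction of arbitrary errors*, Appl. Comput. Harmon. Anal. 42 (2017). arXiv:1502.04241.
4. G. Huang, S. Li and H. Xu, *Robust outlier bound condition to phase retrieval with adversarial sparse outliers*, arXiv:2311.13219 (2023).
5. E. J. Candès, T. Strohmer and V. Voroninski, *PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming*, Comm. Pure Appl. Math. 66 (2013). arXiv:1109.4499.
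6. Y. Chen, Y. Chi and A. Goldsmith, *Exact and stable covariance estimation from quadratic sampling via convex programming*, IEEE Trans. Inform. Theory 61 (2015). arXiv:1310.0807.
7. M. Kabanava, R. Kueng, H. Rauhut and U. Terstiege, *Stable low-rank matrix recovery via null space properties*, Inf. Inference 5 (2016). arXiv:1507.07184.
8. G. Huang and S. Li, *Low-rank matrix recovery via heavy-tailed quadratic sampling*, arXiv:2607.08671 (2026).
9. M. Sun and Z. Xu, *Optimal condition numbers in low-rank positive semidefinite matrix sensing*, arXiv:2608.22418 (2026).
10. G. Huang, S. Li and D. Needell, *Stable phase retrieval: optimal rates in Poisson and heavy-tailed models*, arXiv:2510.00551 (2025).
11. R. Vershynin, *Introduction to the non-asymptotic analysis of random matrices*, in *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012. arXiv:1011.3027.
12. J. Wright and Y. Ma, *Dense error correction via $\ell^1$-minimization*, IEEE Trans. Inform. Theory 56 (2010).
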